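\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Estar}{\mathcal{E}^{*}}
\newcommand{\Cantor}{2^{\omega}}
\newcommand{\Baire}{\omega^{\omega}}
\newcommand{\ddd}{\mathfrak{d}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cof}{\mathrm{cof}}

\title[Translations of closed measure zero sets]{Short proofs of two theorems on translations of closed measure zero sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Cie\'slak \cite{Cieslak} on the class $\Estar$: the estimate of $\non(\Estar)$ by slalom numbers, and the theorem that $\E$-Luzin sets belong to $\Estar$. The first comes from a diagonal argument on square matrices, the second from separating even and odd intervals. Both proofs give somewhat stronger statements. We also show that under the Continuum Hypothesis there is an $\E$-Luzin set without the Menger property.
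\end{abstract}
\maketitle

\section{Introduction}

We work in the group $\Cantor$, with coordinatewise addition modulo $2$ and the usual product measure $\mu$. A set belongs to the $\sigma$-ideal $\E$ if countably many closed null sets cover it. We are concerned with the following notions.

\begin{definition}
Let $X\subseteq\Cantor$.
\begin{itemize}
\item[--] $X\in\Estar$ if $X+E\neq\Cantor$ for all $E\in\E$.
\item[--] $X$ is an $\E$-Luzin set if it is uncountable and $X\cap E$ is countable for all $E\in\E$.
\end{itemize}
The least size of a set outside $\Estar$ is denoted by $\non(\Estar)$.
\end{definition}

Thus $\non(\Estar)$ is the least number of translates of a single set from $\E$ that can cover $\Cantor$. Bartoszy\'nski and Judah \cite{BJ} estimated the analogous number for the null ideal $\mathcal N$ by slalom numbers. Elekes and Stepr\=ans \cite{ES} covered the real line by $\cof(\mathcal N)$ translates of a compact null set. They remarked that their results also hold in $\Cantor$, and that by the Laver property $\omega_1$ translates suffice in the Laver model. Other groups were treated by Elekes and T\'oth \cite{ET} and by Ab\'ert \cite{Abert}. Cie\'slak obtained the estimate below, in which $b\leq F$ range over increasing functions and $\ddd(F,b)$ is the slalom number recalled in Section~\ref{prelim}.

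\begin{theorem}(Cie\'slak; \cite[Theorem 4.6]{Cieslak})\label{A}
\begin{itemize}
\item[--] $\non(\Estar)\leq\sup\{\ddd(F,b):b\leq F\}$,
\item[--] $\non(\Estar)\geq\min\{\ddd(F,b):b\leq F,\ \sum_n b(n)/F(n)<\infty\}$.
\end{itemize}
\end{theorem}

The work lies in the upper bound. In \cite{Cieslak} it is derived from a set $E\in\E$ such that every $Y$ with $E+Y\in\E$ is contained in a translate of $E$. Obtaining this set takes probabilistically independent families, the Baire category theorem and a series of measure estimates. None of this is needed. We follow the scheme of Elekes and Stepr\=ans and translate each slalom directly into one fixed null set, which is built from the square matrices having a zero row. Apart from the choice of parameters, these finite sets already occur, with their diagonal property, as the auxiliary sets $B_n$ of \cite[Claim 4.3]{Cieslak}. Our observation is that they suffice on their own. They are explicit examples of the $k$-covering sets that Ab\'ert constructs probabilistically, and they handle slaloms of any prescribed width.

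The second theorem goes back to Galvin's question whether Sierpi\'nski sets are strongly meager. Jasi\'nski and Weiss \cite{JW} proved that a Sierpi\'nski set of reals can be translated off any $F_\sigma$ null set, and Pawlikowski \cite{P96} proved the same for all null sets. Cie\'slak stated the analogue for $\E$.

\begin{theorem}(Cie\'slak; \cite[Theorem 5.6]{Cieslak})\label{B}
All $\E$-Luzin sets belong to $\Estar$.
\end{theorem}

The argument in \cite{Cieslak} adapts Pawlikowski's. It builds a sequence of points by repeated use of Fubini's theorem and glues them together by means of the Menger property. We find the translation in one step, among the points that vanish on every other interval of a suitable partition. We claim no novelty for the general strategy of looking for it inside a perfect set $H$ with $H+E$ null. The closest precedent is \cite{JW}, whose proof we have not been able to consult.

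The note is organized as follows.
\begin{itemize}
\item[--] In Section~\ref{uniformity} we prove Theorem~\ref{A}, with the supremum replaced by a single explicit slalom number.
\item[--] In Section~\ref{luzin} we prove Theorem~\ref{B}, for every set whose intersections with members of $\E$ lie in $\Estar$. We then show that $\E$-Luzin sets can fail to have the Menger property.
\end{itemize}
The proofs of both theorems rely only on Proposition~\ref{basis}, which we prove as well. The results of \cite{Cieslak} on Borel conjectures and on the ideals $\mathcal H_F$ are not discussed here.

\subsection{Slaloms and the ideal $\E$}\label{prelim}
Let $b\leq F$ be in $\Baire$. An $(F,b)$-\emph{slalom} is a sequence $S=(S_n)_{n\in\omega}$ with $S_n\subseteq F(n)$ and $|S_n|=b(n)$. It \emph{captures} $x\in\prod_nF(n)$ if $x(n)\in S_n$ for almost all $n$. Let $\ddd(F,b)$ be the least number of $(F,b)$-slaloms needed to capture all of $\prod_nF(n)$. This is the number $\ddd(\Pi F,\in^{*},\mathcal{S}lm(F,b))$ of \cite{Cieslak}. Finitely many values of $F$ and $b$ do not affect it, so we assume that $b$ is positive.

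For a partition $I=(I_n)_{n\in\omega}$ of $\omega$ into finite intervals and sets $S_n\subseteq2^{I_n}$, put
\[
E(S,I)=\{x\in\Cantor:\forall^\infty n\ \ x|_{I_n}\in S_n\}.
\]
When $F(n)=2^{|I_n|}$, we identify $F(n)$ with $2^{I_n}$ and $\prod_nF(n)$ with $\Cantor$. Then $\ddd(F,b)$ is the least number of sets $E(S,I)$, with $|S_n|=b(n)$ for all $n$, that cover $\Cantor$.

The following description of $\E$ is standard.

\begin{proposition}(Bartoszy\'nski, Shelah; \cite{BS})\label{basis}
\begin{itemize}
\item[(a)] If $|S_n|/2^{|I_n|}\leq1/2$ for infinitely many $n$, then $E(S,I)\in\E$.
\item[(b)] Every $E\in\E$ is contained in a set $E(S,I)$ such that $|S_n|/2^{|I_n|}=2^{-n-1}$ and $|S_n|<|S_{n+1}|$ for all $n$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Each set $\{x:\forall n\geq m\ x|_{I_n}\in S_n\}$ is closed and has measure $\prod_{n\geq m}|S_n|/2^{|I_n|}=0$.

(b) Cover $E$ by closed null sets $K_0\subseteq K_1\subseteq\cdots$. Suppose that the intervals before $I_n$ have been chosen and have union $[0,k)$. Since $K_n$ is closed,
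\[
\frac{|\{x|_{[k,m)}:x\in K_n\}|}{2^{m-k}}\leq2^k\,\frac{|\{x|_{m}:x\in K_n\}|}{2^m}\longrightarrow2^k\mu(K_n)=0
\quad\text{as }m\to\infty.
\]
So for large $m$ we can put $I_n=[k,m)$ and enlarge $\{x|_{I_n}:x\in K_n\}$ to a set $S_n\subseteq 2^{I_n}$ of size $2^{|I_n|-n-1}$, with this size exceeding the earlier ones. If $x\in K_j$, then $x|_{I_n}\in S_n$ for all $n\geq j$. Hence $E\subseteq E(S,I)$.
\end{proof}

\section{Bounds for the uniformity of $\Estar$}\label{uniformity}

We begin with a finite lemma. For $k\geq1$ let $C_k$ be the set of $k\times k$ matrices over $\mathbb Z_2$ that have a zero row.

\begin{lemma}\label{matrix}
We have $|C_k|/2^{k^2}\leq1/2$, and any $k$ matrices of size $k\times k$ lie in a single translate of $C_k$.
\end{lemma}

\begin{proof}
The proportion of matrices with a zero row is at most $k2^{-k}\leq1/2$. Given $s_1,\dots,s_k$, let $t$ be the matrix whose $i$-th row is the $i$-th row of $s_i$. The $i$-th row of $s_i+t$ is zero, so $s_i\in C_k+t$.
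\end{proof}

The next theorem implies Theorem~\ref{A}. Its first part shows that the upper bound holds even when the supremum is taken with $b$ fixed.

\begin{theorem}\label{bounds}
The following hold.
\begin{itemize}
\item[(1)] If $b\in\Baire$ is increasing and $F(n)=2^{b(n)^2}$, then $\non(\Estar)\leq\ddd(F,b)$.
\item[(2)] There are increasing $b\leq F$ with $\sum_nb(n)/F(n)<\infty$ such that $\ddd(F,b)\leq\non(\Estar)$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Take intervals with $|I_n|=b(n)^2$ and regard the elements of $2^{I_n}$ as $b(n)\times b(n)$ matrices. By Lemma~\ref{matrix} and Proposition~\ref{basis}(a), the set
\[
E=\{x\in\Cantor:\forall^\infty n\ \ x|_{I_n}\in C_{b(n)}\}
\]
is in $\E$. Given an $(F,b)$-slalom $S$, apply the lemma on each interval to get $t\in\Cantor$ with $S_n\subseteq C_{b(n)}+t|_{I_n}$ for all $n$. Then $E(S,I)\subseteq E+t$. Since $\ddd(F,b)$ sets of the form $E(S,I)$ cover $\Cantor$, so do that many translates of $E$.

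(2) This part is argued as in \cite{Cieslak}. Let $X+E=\Cantor$, where $E\in\E$ and $|X|=\non(\Estar)$. Take $E(S,I)\supseteq E$ from Proposition~\ref{basis}(b), and put $b(n)=|S_n|$ and $F(n)=2^{|I_n|}$. Both functions are increasing, and $\sum_nb(n)/F(n)=1$. For $x\in X$, the $(F,b)$-slalom $(S_n+x|_{I_n})_{n\in\omega}$ captures every point of $E+x$. So $|X|$ slaloms capture all of $\Cantor$.
\end{proof}

The forcing version, \cite[Corollary 4.8]{Cieslak}, follows from the same construction.

\begin{corollary}
In every extension of $V$ by a forcing with the Laver property, $\Cantor\cap V\notin\Estar$.
\end{corollary}

\begin{proof}
Use the proof of (1) with $b(n)=2^n$. By the Laver property, every point of $\Cantor$ is captured by an $(F,b)$-slalom $S\in V$. The corresponding $t$ can be chosen in $V$, so $(\Cantor\cap V)+E=\Cantor$.
\end{proof}

The pairs $(F,b)$ in (1) also satisfy $\sum_nb(n)/F(n)<\infty$. This suggests the following.

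\begin{question}
Is $\non(\Estar)$ equal to the minimum in Theorem~\ref{A}?
\end{question}

\section{$\E$-Luzin sets belong to $\Estar$}\label{luzin}

Countable sets are in $\Estar$, because countably many translates of a null set have a null union. Hence Theorem~\ref{B} is a special case of the next theorem. For a result of a similar form about the null ideal, see \cite{P98}.

\begin{theorem}\label{local}
If $X\cap E\in\Estar$ for every $E\in\E$, then $X\in\Estar$.
\end{theorem}

\begin{proof}
Let $E\in\E$ and take $E(S,I)\supseteq E$ from Proposition~\ref{basis}(b). Put
\[
E_0=\{x:\forall^\infty n\ \ x|_{I_{2n}}\in S_{2n}\},\qquad
E_1=\{x:\forall^\infty n\ \ x|_{I_{2n+1}}\in S_{2n+1}\}.
\]
Then $E\subseteq E_0\cap E_1$. Both $E_0$ and $E_1$ are in $\E$ by Proposition~\ref{basis}(a), applied with the whole of $2^{I_n}$ on the unused intervals. By the assumption on $X$, there is
\[
z\notin(X\cap E_0)+E_1.
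\]
Changing a point on the even intervals does not affect membership in $E_1$, and hence does not affect membership in $(X\cap E_0)+E_1$. So we may assume that $z$ vanishes on every $I_{2n}$.

Suppose that $z=x+e$ with $x\in X$ and $e\in E$. Then $x$ agrees with $e$ on every $I_{2n}$, so $x\in E_0$. As $e\in E_1$, this contradicts the choice of $z$. Therefore $z\notin X+E$.
\end{proof}

We close by explaining why the Menger property is best avoided here. Recall that $X\subseteq\Cantor$ has this property if no continuous image of $X$ in $\Baire$ is dominating. The proof of Theorem~\ref{B} in \cite{Cieslak} invokes Lemma 5.4 of that paper, according to which all $\E$-Luzin sets have it. The argument for that lemma considers only maps that are continuous on the whole of $\Cantor$, and the lemma as stated is consistently false. The example below, which is not needed for the proofs above, also gives a consistent negative answer to \cite[Question 5.5]{Cieslak} on Borel images. It uses a continuous family of disjoint positive $G_\delta$ sets, of the kind found by Kechris and Solecki \cite{KS}.

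\begin{proposition}
Under the Continuum Hypothesis, some $\E$-Luzin set can be mapped continuously onto $\Baire$.
\end{proposition}

\begin{proof}
Partition $\omega$ into sets $J_{j,n}$, for $j,n\in\omega$, with $|J_{j,n}|=j+n+1$. For $a\in\Cantor$ put
\begin{align*}
K_a&=\{x\in\Cantor:\forall j\ \forall n\ \ x\text{ is not constantly }1-a(j)\text{ on }J_{j,n}\},\\
G_a&=\{x\in K_a:\forall j\ \exists n\ \ x\text{ is constantly }a(j)\text{ on }J_{j,n}\}.
\end{align*}
The set $K_a$ is compact and $G_a$ is a dense $G_\delta$ subset of it. Since $\sum_{j,n}2^{-|J_{j,n}|}<\infty$, every nonempty relatively open subset of $K_a$ has positive measure. Closed null sets are therefore nowhere dense in $K_a$, and $G_a\notin\E$ by the Baire category theorem.

For $x\in G_a$ and $i\in2$, we have $a(j)=i$ if and only if $x$ is constantly $i$ on some $J_{j,n}$. This is an open condition on $x$ for both values of $i$. So the sets $G_a$ are pairwise disjoint, and the map $f$ that takes the value $a$ on $G_a$ is continuous on their union.

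Enumerate without repetitions a homeomorphic copy $\{a_\xi:\xi<\omega_1\}\subseteq\Cantor$ of $\Baire$, and list the closed null sets as $\{D_\xi:\xi<\omega_1\}$. Choose $x_\xi\in G_{a_\xi}\setminus\bigcup_{\eta<\xi}D_\eta$. The set $L=\{x_\xi:\xi<\omega_1\}$ is uncountable and meets every $D_\eta$ in a countable set, so it is $\E$-Luzin. Finally, $f$ maps $L$ onto the chosen copy of $\Baire$.
\end{proof}

\end{document}
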